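\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\CN{{\mathcal{N}}}
\def\CT{{\mathcal{T}}}
\DeclareMathOperator{\CPP}{\mathbf{CPP}}
\DeclareMathOperator{\SCP}{\mathbf{SCP}}
\DeclareMathOperator{\SubCP}{\mathbf{SubCP}}
\DeclareMathOperator{\MP}{\mathbf{MP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}

\title[Conjugacy in the first Grigorchuk group]{Conjugacy of elements, tuples, and subgroups in the first Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finitely generated subgroup of the first Grigorchuk group $\Gamma$ has a linear time conjugacy problem. Within the same time bound we compute a complete invariant of the conjugacy class, and a straight-line program for a conjugator. We also give polynomial time algorithms for simultaneous conjugacy, for conjugacy of finitely generated subgroups, and for uniform subgroup membership in $\Gamma$.
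\end{abstract}

\maketitle

\section{Introduction}

The first Grigorchuk group $\Gamma$ is a finitely generated infinite $2$-group of intermediate growth, see \cite{G80,G84}. Although it has no finite presentation \cite{Lys}, its action on the binary tree makes it accessible to algorithms. Leonov \cite{Leo} and Rozhkov \cite{Roz} solved its conjugacy problem. That problem was later placed in polynomial time \cite{LMU} and in logarithmic space \cite{MV}. Modi, Seedhom, and Ushakov \cite{MSU} solved it in linear time, also for lists of elements, and found conjugators in polynomial time. In this paper we extend their theorem to all finitely generated subgroups of $\Gamma$, and we pass from single elements to tuples and subgroups. The problems we consider are the following.

\medskip\noindent
\textbf{Conjugate pair problem, $\CPP(G)$.}
Given $w_1,\ldots,w_k\in G$, decide whether two of them are conjugate in $G$. The case $k=2$ is the conjugacy problem.

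\medskip\noindent
\textbf{Simultaneous conjugacy problem, $\SCP(G)$.}
Given $k$ and $u_1,\ldots,u_k$, $v_1,\ldots,v_k\in G$, decide whether some $x\in G$ satisfies $x^{-1}u_ix=v_i$ for all $i$.

\medskip\noindent
\textbf{Subgroup conjugacy problem, $\SubCP(G)$.}
Given finite generating sets of $H,J\le G$, decide whether $x^{-1}Hx=J$ for some $x\in G$.

\medskip\noindent
\textbf{Uniform membership problem, $\MP(G)$.}
Given $g\in G$ and a finite generating set of $H\le G$, decide whether $g\in H$.

\medskip
We prove three results.
\begin{itemize}
\item
For every finitely generated $H\le\Gamma$, the problem $\CPP(H)$ is solvable in linear time (Theorem \ref{th:linear}). A conjugator, written as a straight-line program, is also found in linear time (Theorem \ref{th:slp}).
\item
The problems $\SCP(\Gamma)$, $\SubCP(\Gamma)$, and $\MP(\Gamma)$ are solvable in polynomial time, and conjugators are found in polynomial time (Theorems \ref{th:poly} and \ref{th:search}).
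\item
For these three problems, an instance of size $n$ has the same answer in $\Gamma$ as in the finite group that $\Gamma$ induces on level $O(\log n)$ of the tree (Theorems \ref{th:tuples}--\ref{th:subgroups}). The order $\log n$ is optimal.
\end{itemize}
The main theorem of \cite{MSU} is the decision part of the first result for $H=\Gamma$. The representatives of conjugacy classes used there depend on the input list. Our algorithm assigns to each word a string that depends on its conjugacy class alone. The constants in the first result depend on $H$. We do not obtain linear bounds in the second result, and we do not estimate the degrees of the polynomials.

Let us review the other work closest to ours. For subgroups of \emph{finite index}, Grigorchuk and Wilson \cite{GW00} solved the conjugacy problem in a class of branch groups, and Bishop, Ferov, and Pengitore \cite{BFP} proved conjugacy separability in the case of $\Gamma$. Decidability of \emph{membership} is due to Grigorchuk and Wilson \cite{GW03}, who showed that $\Gamma$ is subgroup separable. We know of no earlier complexity bound for it, and of no earlier algorithm for $\SubCP(\Gamma)$. \emph{Simultaneous conjugacy} search in contracting groups, $\Gamma$ among them, was proposed as a basis for cryptography by Kahrobaei, Malik, and Savchuk \cite{KMS}, who report knowing no results on that problem for automaton groups. We solve it in $\Gamma$, but do not treat the variant in which the conjugator must lie in a given subgroup. Our third result has no analogue for \emph{double cosets}, which D'Angeli and Rodaro \cite{DR} showed need not be separable.

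The proofs rest on quantitative forms of two known structure theorems: the subgroup induction theorem of \cite{GW03}, and the theorem of Francoeur, Grigorchuk, Leemann, and Nagnibeda \cite{FGLN} that finitely generated subgroups of $\Gamma$ are virtually block subgroups. According to \cite{FGLN}, an algorithm for finding the blocks was announced earlier by Grigorchuk and Nagnibeda. What is new here is that the whole structure appears at logarithmic depth and is described by elements of polynomial length.

Section \ref{se:prelim} collects the facts about $\Gamma$ that we use, and Section \ref{se:structure} proves the structure theorems. Section \ref{se:linear} contains the linear time algorithm. Section \ref{se:tuples} treats tuples and subgroups, and Section \ref{se:search} computes conjugators.

\section{Preliminaries: the group $\Gamma$}
\label{se:prelim}

\subsection{Sections}

Let $\CT=\{0,1\}^\ast$ be the rooted binary tree. Its automorphisms act on the right, and $g^h=h^{-1}gh$. The \emph{section} $g_p$ of $g\in\Aut(\CT)$ at a vertex $p$ is defined by $(pw)^g=p^gw^{g_p}$, so that $(gh)_p=g_ph_{p^g}$. For a subgroup $H$ put
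$$
H_p=\{h_p\mid h\in H,\ p^h=p\}.
$$
Then $(H_p)_w=H_{pw}$. We denote by $p\ast g$ the automorphism that acts as $g$ on the subtree at $p$ and trivially elsewhere. We write $g\equiv_M h$, and say that $g$ and $h$ agree \emph{modulo level $M$}, if they act in the same way on level $M$. This implies $g_p\equiv_{M-|p|}h_p$.

Let $a$ be the automorphism that changes the first letter of a vertex. An automorphism is \emph{even} if it fixes level $1$, and is then written $(g_0,g_1)$. An odd one has the form $(g_0,g_1)a$. The group $\Gamma$ is generated by
$$
a,\qquad b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
$$
The set $V=\{1,b,c,d\}$ is a Klein four-group. Put $\CN=V\cup\{a\}$. A word is \emph{reduced} if $a$ alternates in it with letters from $\{b,c,d\}$.

Let $\epsilon_i(g)$ be the parity of the number of odd sections of $g$ on level $i$. Each $\epsilon_i$ is a homomorphism on $\Aut(\CT)$, and $(\epsilon_0,\epsilon_1,\epsilon_2)$ maps $a,b,c,d$ to $100$, $011$, $010$, $001$. Hence
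\begin{equation}\label{eq:sep}
s,s'\in\CN,\ \ x\in\Aut(\CT),\ \ s^x\equiv_3 s'\quad\Longrightarrow\quad s=s'.
\end{equation}

\subsection{Level stabilizers}

Let $\St(m)$ be the stabilizer of level $m$ in $\Gamma$, and let $K$ be the normal closure of $abab$. We use the following known facts. For the first two see \cite[Chapter VIII]{Harpe} and \cite{G00}.
\begin{itemize}
\item[(G1)]
$\Gamma$ is transitive on every level, and $\Gamma_p=\Gamma$ for all $p$. The groups $\St(m)$ strictly decrease, and every nontrivial normal subgroup contains one of them. A subset of $\CN$ generates either $\Gamma$ or a group of order at most $32$.
\item[(G2)]
$\Gamma/\Gamma'\cong(\mathbb Z/2)^3$, $[\Gamma:K]=16$, $\St(3)\le K\le\Gamma'$, and $p\ast K\le K$ for all $p$.
\item[(G3)]
Maximal subgroups of $\Gamma$ have index $2$ \cite{Per}. Hence $H\Gamma'=\Gamma$ implies $H=\Gamma$.
\item[(G4)]
Every $\Gamma$-invariant partition of a level is the partition by prefixes of some fixed length \cite[Section 4]{FGLN}.
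\item[(G5)]
The substitution $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$, $d\mapsto c$ of \cite{Lys} defines an endomorphism $\sigma$ of $\Gamma$, and $\sigma(g)=(1,g)$ for $g\in K$.
\end{itemize}
Fix $\kappa\ge3$ with $\St(\kappa)\le K'$.

\begin{lemma}\label{le:basic}
The following holds.
\begin{itemize}
\item[(a)]
The $m$-th derived subgroup of $\St(j)$ contains $\St(j+\kappa m)$. If $H\le\Gamma$ and $H_p\ge\St(j)$, then $(H\cap\St(m))_p\ge\St(j+\kappa m)$.
\item[(b)]
If $A\le\Gamma$ moves $w$ and is normalized by $w\ast K$, then $w\ast K'\le A$.
\item[(c)]
If $z\in\Aut(\CT)$ commutes with $\Gamma$ modulo level $M$, then $z\equiv_{M-1}1$. The centralizer of each $\St(m)$ in $\Gamma$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\St(j)'\ge\prod_{|p|=j}p\ast K'\ge\St(j+\kappa)$. For the second claim, note that the $m$-th derived subgroup of the stabilizer of $p$ in $H$ fixes level $m$.

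(b) This is the double commutator argument of \cite{G00}. If $g\in A$ moves $w$ and $s,t\in w\ast K$, then $[s,t]=[[g,s],t]\in A$.

(c) By (G4), the orbits of $z$ on level $M$ are given by prefixes of some length $r$. An element of $\Gamma$ that fixes one point of such an orbit fixes all of them. Since $\Gamma_p$ contains $b$, which fixes $11$ and moves $00$, we get $r\ge M-1$. Finally, a nontrivial element moves some $w$ with $|w|\ge m$, and then it does not centralize $w\ast K$.
\end{proof}

\subsection{Length and norm}

Let $|g|$ be the word length over $a,b,c,d$. By \cite[Proposition 3.6]{LMU}, the generators can be given positive weights so that the least weight $\|g\|$ of a word for $g$ satisfies
\begin{equation}\label{eq:norm}
\|g_0\|+\|g_1\|\le \|g\|/1.22+O(1).
\end{equation}

\begin{lemma}\label{le:length}
Let $g,x\in\Gamma$.
\begin{itemize}
\item[(a)]
$|g_p|\le|g|$, and $g_p\in\CN$ when $2^{|p|}\ge|g|$. If $2^m\ge|g|$ and $g\equiv_{m+3}1$, then $g=1$.
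\item[(b)]
For each $p$ of level $m$ let $y_p\in Kx_p$ be given by a word of length at most $\ell$. The automorphism $y\equiv_m x$ with sections $y_p$ lies in $Kx$. A word for $y$ of length at most $4^m(\ell+4)$ can be found in time polynomial in $2^m$ and $\ell$.
\item[(c)]
From the action of $x$ on level $m\ge3$ one can find, in time $2^{O(m)}$, a word $y\equiv_m x$ of length $O(4^m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Splitting a reduced word gives $|g_0|,|g_1|\le(|g|+1)/2$. Together with \eqref{eq:sep} this proves (a). In (b) we have $yx^{-1}=\prod p\ast(y_px_p^{-1})\in K$. By \cite[Proposition 4.1]{MSU}, words for the two sections of $h\in\Gamma$ yield in linear time a word for $h$ of length at most $2(|h_0|+|h_1|)+11$. Apply this level by level. For (c), apply (b) on level $m-3$, taking the $y_p$ from a fixed transversal of $\St(3)$.
\end{proof}

\subsection{Conventions}

The \emph{size} of a tuple of words is its total length plus its number of entries. Throughout, $n\ge2$ bounds the size of the given tuples. An element is \emph{short} if its length is $n^{O(1)}$. A subgroup of $\Gamma$ or $\Gamma\times\Gamma$ is \emph{short} if it is generated by a tuple of size $n^{O(1)}$. A level described as $O(\log n)$ depends on $n$ only. The implied constants are absolute. In particular, they do not depend on the level $M$ of a congruence, which is always chosen last.

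Two observations are used repeatedly. First, by Schreier's lemma, the stabilizer in a short subgroup of one or two vertices of level $O(\log n)$ is short and has short coset representatives. Second, by Lemma \ref{le:length}(a), two short elements that agree modulo a large enough level $O(\log n)$ are equal. As in \cite{MSU}, time is measured on a random access machine.

\section{Finitely generated subgroups of $\Gamma$}
\label{se:structure}

Call a vertex $p$ \emph{full} for $H$ if $H_p=\Gamma$, and \emph{thin} if $H_p\subseteq\CN$. Both properties pass to descendants. At a thin vertex $H_p\le V$ or $H_p=\langle a\rangle$.

\subsection{Cores}

We measure a subgroup by a finite piece of its Schreier graph, in the spirit of Stallings \cite{Sta}. Let $Y$ be a right $\Gamma$-set. An orbit is \emph{essential} if its point stabilizers differ from $\Gamma$ and have more than $32$ elements. A finite set $X\subseteq Y$ is a \emph{core} if
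\begin{itemize}
\item[(C1)] $X$ meets every essential orbit;
\item[(C2)] whenever $x,xg\in X$, some word for $g$ labels a path from $x$ that stays in $X$.
\end{itemize}
A core is \emph{reduced} if $Xa=X$ and $X$ meets only essential orbits.

Next we form the tensor product of $Y$ with the self-similarity biset of $\Gamma$, see \cite{Nek}. Explicitly, let $Y'$ be the quotient of $Y\times\{0,1\}\times\Gamma$ by the identifications $(y,i,h)\sim(yg,i^g,g_i^{-1}h)$ for $g\in\Gamma$. The group $\Gamma$ acts on $Y'$ by right multiplication in the last coordinate. If $[y,i]$ denotes the class of $(y,i,1)$, then
\begin{equation}\label{eq:tensor}
[y,i]h=[y',i']\iff yg=y',\ i^g=i',\ g_i=h\ \text{ for some }g\in\Gamma.
\end{equation}
In particular, if $y$ has stabilizer $H$, then $[y,i]$ has stabilizer $H_i$. Put $f(y)=[y,1]$.

\begin{lemma}\label{le:core}
Every core contains a reduced core. If $X$ is a reduced core of $Y$, then $f(X)$ is a core of $Y'$.
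\end{lemma}

\begin{proof}
Discard the points of inessential orbits and the points $x$ with $xa\notin X$. The word in (C2) may be taken reduced. Then every intermediate point of its path is incident to an $a$-edge of the path, so (C2) survives. If all points of $X$ in an orbit have $xa\notin X$, then their stabilizers lie in $V$ by (C2). So (C1) survives too.

Let $X$ be reduced. Since $[x,0]=[xa,1]$, the set $f(X)$ consists of all $[x,i]$ with $x\in X$. For a generator $s$ we have $[x,i]s_i=[xs,i^s]$ and $s_i\in\CN$. So a path in $X$ for $g$ gives a path in $f(X)$ for $g_i$, and (C2) follows from \eqref{eq:tensor}. Every orbit of $Y'$ contains a point $[y,i]$. If it is essential, then so is the orbit of $y$. Hence $yg\in X$ for some $g$, and $[y,i]g_i\in f(X)$.
\end{proof}

\begin{proposition}\label{pr:sections}
There is $m=O(\log n)$ such that, if $H\le\Gamma$ is generated by a tuple of size at most $n$, then every vertex of level at least $m$ is full or thin for $H$.
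\end{proposition}

\begin{proof}
Let $Y_0=H\backslash\Gamma$ and $Y_{j+1}=Y_j'$. The cosets of the prefixes of the generating words form a core of $Y_0$. Choose a reduced core $X_0$ in it, so that $|X_0|\le n$, and then choose reduced cores $X_{j+1}\subseteq f(X_j)$. Put $\beta_j=|X_j|-|X_{j+1}|\ge0$.

Call $x\in X_j$ \emph{good} if $f(x)$ lies in $X_{j+1}$ and has no other preimage in $X_j$, and \emph{bad} otherwise. There are at most $2\beta_j$ bad points. For $s\in\{b,c,d\}$ call $x$ \emph{$s$-active} if $xs\in X_j\setminus\{x\}$, and let $\alpha_j(s)$ be the number of such points.

If $x$ is $d$-active, then $f(xa)=[x,0]=[xd,0]=f(xda)$, so $xa$ is bad. If $x$ is $s$-active and both $x$ and $xs$ are good, then $f(x)$ is $s_1$-active, because $f(xs)=f(x)s_1$. Therefore
$$
\alpha_j(d)\le2\beta_j,\qquad
\alpha_j(c)\le\alpha_{j+1}(d)+4\beta_j,\qquad
\alpha_j(b)\le\alpha_{j+1}(c)+4\beta_j.
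$$

Suppose that neither $x$ nor $xa$ is active for any $s$. By (C2), the stabilizer of $x$ is generated by loops inside $\{x,xa\}$. If $xa=x$, it is generated by a subset of $\CN$, which is impossible in an essential orbit. So it is generated by elements $s$ and $asa$ with $s\in V$. The stabilizer of $f(x)$ is then generated by a subset of $\CN$, and $x$ is bad. It follows that
$$
|X_j|\le2\beta_j+2\bigl(\alpha_j(b)+\alpha_j(c)+\alpha_j(d)\bigr)\le22(\beta_j+\beta_{j+1}+\beta_{j+2}),
$$
that is, $|X_{j+3}|\le\frac{21}{22}|X_j|$.

Thus $X_j$ is empty for some $j=O(\log n)$. For $|p|=j$ the group $H_p$ is a point stabilizer in $Y_j$, so it is $\Gamma$ or has order at most $32$. In the latter case all its elements are short, since it is a short subgroup. After $O(\log n)$ more levels their sections lie in $\CN$.
\end{proof}

\subsection{Conjugators of generating tuples}

The automorphisms of $\Gamma$ were determined by Grigorchuk and Sidki \cite{GS}. We need only the following property, and include a direct proof.

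\begin{lemma}\label{le:normalizer}
If $z\in\Aut(\CT)$ and $\Gamma^z\le\Gamma$, then on some level all sections of $z$ lie in $\Gamma$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ we have $g_pz_{p^g}=z_p(g^z)_{p^z}$. By (G1), it follows that $\Gamma^{z_p}\le\Gamma$ for all $p$, and that it suffices to find one section of $z$ in $\Gamma$. Let $p=1^j$ with $j$ large. For $s\in V$ the element $s_p^{z_p}=(s^z)_{p^z}$ lies in $\CN$, so it equals $s_p$ by \eqref{eq:sep}. Replacing $z$ by $z_p$, we may assume that $z\in C(V)$, where centralizers are taken in $\Aut(\CT)$.

Every $z\in C(V)$ is even by \eqref{eq:sep}, and satisfies $z_0\in C(a)$ and $z_1\in C(V)$. In our case also $z_0^{-1}z_1=(a^z)_0\in\Gamma$. So it is enough to prove the following claim: if $y\in C(a)$, $z\in C(V)$, and $w=y^{-1}z\in\Gamma$, then some section of $z$ lies in $\Gamma$.

We may multiply $y$ on the right by $a$, and $z$ on the right by an element of $V$. This brings $w$ to the form $s_1as_2a\cdots s_ra$ with $s_i\in\{b,c,d\}$. If $r=0$, then $z$ centralizes $\Gamma$ and $z=1$. Otherwise replace the pair $y,z$ by $z_0,z_1$. As $y_0=y_1$, this replaces $w$ by $(w_0^{-1}w_1)^{\pm1}$. In that word the $r$ letters $(s_i)_1\in\{b,c,d\}$ alternate with the $r$ factors $(s_i)_0\in\{1,a\}$. So $r$ does not increase, and it decreases if some $s_i=d$. If $r$ is unchanged, the new letters are the $(s_i)_1$ in some order. Since $b_1=c$ and $c_1=d$, the number $r$ decreases within three steps, and the claim follows by induction.
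\end{proof}

\begin{proposition}\label{pr:rigid}
There is $m=O(\log n)$ with the following property. Let $u,v$ be tuples in $\Gamma$ of size at most $n$ with $\langle u\rangle=\Gamma$. Suppose that $u^x\equiv_M v$, where $x\in\Aut(\CT)$ and $M\ge m+4$. Then every section of $x$ on level $m$ agrees modulo level $M-m-1$ with a short element of $\Gamma$. If $x\in\Gamma$, then $x\equiv_{M-1}y$ for a short $y\in\Gamma$.
\end{proposition}

\begin{proof}
A \emph{diagram of level $j$} is a finite connected graph with vertices labelled by sections of $x$ on level $j$ and oriented edges labelled by elements of $\Gamma\times\Gamma$. Reversing an edge inverts its label. We require two conditions:
\begin{itemize}
\item an edge from $x_p$ to $x_q$ with label $(g,h)$ satisfies $gx_q\equiv_{M-j}x_ph$;
\item the first coordinates of the labels of closed paths at a vertex form the whole of $\Gamma$.
\end{itemize}
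The tuples $u,v$ define a diagram of level $0$ with one vertex.

A diagram can be simplified without increasing the sum of the norms of all coordinates of its edge labels. By (G2) and (G3), we may keep only a spanning tree and three further edges. Then delete hanging trees, and suppress vertices of degree $2$ by multiplying labels. At most six edges remain.

A diagram of level $j$ also lifts to level $j+1$. Replace each vertex $x_p$ by two vertices $x_{p0},x_{p1}$. Replace each edge as above by the edges from $x_{pi}$ to $x_{q\,i^g}$ with labels $(g_i,h_{i^{x_p}})$, for $i=0,1$. The first condition follows by taking sections. Connectedness and the second condition follow from (G1). Each of $g_0,g_1,h_0,h_1$ is used exactly once.

Alternate the two operations. By \eqref{eq:norm}, the total norms of the simplified diagrams satisfy $N_{j+1}\le N_j/1.22+O(1)$. So $N_j=O(1)$ for $j=\lceil\log_{1.22}n\rceil$. Hence some section $x_p$ on level $j$ solves, modulo level $M-j$, a system $\bar u^{\,z}=\bar v$. Here $\bar u,\bar v$ are triples of bounded size and $\langle\bar u\rangle=\Gamma$.

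There are finitely many such systems. By compactness of $\Aut(\CT)$, there is a constant $k$ such that each of them that is solvable modulo level $k$ has an exact solution $z$. Fix these solutions. By Lemma \ref{le:normalizer}, we may enlarge $k$ so that their sections on level $k$ lie in $\Gamma$. Put $m=j+k$. Lemma \ref{le:basic}(c) gives $x_p\equiv_{M-j-1}z$. So some section $x_q$ on level $m$ agrees modulo level $M-m-1$ with an element of $\Gamma$ of bounded length.

Any other vertex of level $m$ is $q^g$, where $g$ is a word of length less than $2^m$ in the entries of $u$. If $h$ is the same word in the entries of $v$, then $x_{q^g}\equiv_{M-m}g_q^{-1}x_qh_{q^x}$. This proves the first assertion. The second follows from Lemma \ref{le:length}(b), since $\St(3)\le K$.
\end{proof}

\subsection{Subgroups of $\Gamma\times\Gamma$}

The next statement says that one coordinate is either almost independent of the other or is locally a copy of it, possibly on a different level.

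\begin{proposition}\label{pr:pair}
There is $e=O(\log n)$, $e\ge\log_2 n$, with the following property. Let $\Delta\le\Gamma\times\Gamma$ be generated by a tuple of size at most $n$. Suppose that its first projection is $\Gamma$ and that its second projection $I$ contains $\St(j)$ for some $j\le\log_2n$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\St(e)\times1\le\Delta$.
\item[(b)] For every vertex $w$ of level $e$ there are a vertex $q$ with $e\le|q|\le2e$ and a short $y\in\Gamma$ such that, for $(g,h)\in\Delta$, the element $g$ fixes $w$ if and only if $h$ fixes $q$, and in that case $h_q=g_w^{\,y}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $I$ has finite index, Proposition \ref{pr:sections} gives $l_0=O(\log n)$, $l_0\ge\log_2n$, such that all vertices of level $l_0$ are full for $I$. Let $L=O(\log n)$ be a parameter to be fixed below, and put
$$
l=l_0+L,\qquad l'=\kappa(l+3)+1,\qquad M=l'+2\kappa+1.
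$$
The group $N=\{g\mid(g,1)\in\Delta\}$ is normal in $\Gamma$. If $N$ moves a vertex of level $M$, then by Lemma \ref{le:basic}(b) and transitivity it contains $w\ast K'$ for all $w$ of that level. Then $N\ge\St(M+\kappa)$, which gives (a). So assume that $N\le\St(M)$.

For $|q|=l$ let $A_q$ be the group of all $g$ such that $(g,h)\in\Delta$ for some $h\in q\ast K$. Then $N\le A_q$, $[A_q,A_{q'}]\le N$ for $q\ne q'$, and $A_q^g=A_{q^h}$ for $(g,h)\in\Delta$. The product $A$ of all the $A_q$ normalizes each of them. Since $\St(l+3)\le\prod q\ast K\le I$, the group $A$ contains the first projection of the $(l+3)$-th derived subgroup of $\Delta$. By Lemma \ref{le:basic}(a), $A\ge\St(l'-1)$.

Hence some $A_q$ moves a vertex $w$ of level $l'$, and $w\ast K'\le A_q$ by Lemma \ref{le:basic}(b). By transitivity, every $w$ of level $l'$ has such a vertex $q$. It is unique: otherwise $w\ast K''\le N\le\St(M)$, whereas $K''\ge\St(2\kappa)$. We obtain a map $\theta$ from level $l'$ to level $l$ with $\theta(w^g)=\theta(w)^h$ for $(g,h)\in\Delta$.

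For $0\le i\le L$ let $\theta_i(w)$ be the prefix of $\theta(w)$ of length $l_0+i$. By (G4), $\theta_i$ induces an equivariant bijection from some level $r_i$ onto an $I$-orbit. As level $l_0$ is full, that orbit consists of all descendants on level $l_0+i$ of the image of $\theta_0$. Counting points gives $r_i=r_0+i$ and $r_0\le l_0$.

Take $w$ of level $r_0$ and the corresponding $q$ of level $l_0$. They have the same stabilizer in $\Delta$. The maps $\theta_i$ identify the subtrees of depth $L$ at $w$ and $q$. So there is $x\in\Aut(\CT)$ with $h_q\equiv_L g_w^{\,x}$ on this stabilizer. The pairs $(g_w,h_q)$ form a short subgroup with first projection $\Gamma$, and the bound on its size does not depend on $L$. Let $m$ be the level that Proposition \ref{pr:rigid} provides for this size, and let $L\ge m+4$.

For each vertex $s$ of level $m$ there is then a short $y\in\Gamma$ with $x_s\equiv_{L-m-1}y$. The vertices $ws$ and $qs^x$ have the same stabilizer in $\Delta$, and on it
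$$
h_{qs^x}\equiv_{L-m-1}g_{ws}^{\,y}.
$$
On Schreier generators both sides are short, with bounds independent of $L$. Fix $L=O(\log n)$ so large that the congruence is an equality on these generators, and hence on the whole stabilizer.

Finally, the property in (b) passes from a triple $w,q,y$ to $wt,\ qt^y,\ y_t$ for every vertex $t$. The two levels always differ by $l_0-r_0$. So $e=M+\kappa$ works in both cases.
\end{proof}

\subsection{Blocks}

\begin{proposition}\label{pr:blocks}
There are levels $3\le m\le e=O(\log n)$ with the following property. Let $H\le\Gamma$ be generated by a tuple of size at most $n$. Then every vertex of level $m$ is full or thin. For each full $p$ of level $m$ there are a set $L(p)\ni p$ of pairwise incomparable vertices of level at most $e$, and short elements $y_{p,q}$ for $q\in L(p)$ with $y_{p,p}=1$, such that:
\begin{itemize}
\item[(a)] for each $q\in L(p)$, the elements $h\in H$ that fix $p$ and $q$ satisfy $h_q=h_p^{\,y_{p,q}}$, and their sections $h_p$ range over all of $\Gamma$;
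\item[(b)] for each $t\in\St(e)$, the element $\delta_p(t)=\prod_{q\in L(p)}q\ast t^{y_{p,q}}$ lies in $H$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m_0$ be the level given by Proposition \ref{pr:sections} for $H$. Let $m_1\ge\max(m_0,3)$ be a level that it gives for the stabilizers in $H$ of vertices of level $m_0$.

Fix a full vertex $p'$ of level $m_1$. For a vertex $o$ of level $m_0$ let $S$ be the stabilizer of $p'$ and $o$ in $H$. The group $S_{p'}$ has finite index in $\Gamma$, so it equals $\Gamma$ by the choice of $m_1$. If $o$ is full, then $S_o\ge\St(\kappa m_1)$ by Lemma \ref{le:basic}(a). In that case Proposition \ref{pr:pair}, with $n$ replaced by a fixed power, applies to
$$
\Delta(o)=\{(h_{p'},h_o)\mid h\in S\}.
$$
Denote the resulting level by $e_1\ge\kappa m_1$, and put $m=m_1+e_1$.

Let $p=p'w$ with $|w|=e_1$. We put into $L(p)$ at most one vertex below each $o$. If $o$ is a prefix of $p$, we take $p$. If $o$ is another full vertex and $\Delta(o)$ satisfies Proposition \ref{pr:pair}(b), with $q'$ and $y$ corresponding to $w$, we take $q=oq'$ and $y_{p,q}=y$. Otherwise we take nothing. Then (a) holds.

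Let $N(o)$ be the group of those $h\in H$ that fix $p$ and $o$, and act trivially on the part of the subtree at $o$ that is not below $L(p)$. We claim that $N(o)_p\ge K$. There are three cases.
\begin{itemize}
\item
$L(p)$ contains a vertex $oq'$. Then $|q'|\ge\kappa m_1$, so $q'\ast K\le S_o$. The elements $h\in S$ with $h_o\in q'\ast K$ lie in $N(o)$, and their sections at $p$ range over $K$.
\item
$o$ is full and $\St(e_1)\times1\le\Delta(o)$. The claim follows from $w\ast K\le\St(e_1)$.
\item
$o$ is thin. Then $H_o$ is abelian, so $S'$ acts trivially below $o$, while $(S')_{p'}=\Gamma'\ge w\ast K$.
\end{itemize}

Put $e_2=m+2e_1$ and $P=H\cap\St(e_2)$. Each $N(o)\cap P$ is normal in $P$, and its section at $p$ contains $\St(3+\kappa e_2)$ by Lemma \ref{le:basic}(a). We finish with the usual commutator argument for subdirect products. The intersection of these $2^{m_0}$ normal subgroups contains their iterated commutator, bracketed as a balanced binary tree of depth $m_0$. So the section of the intersection at $p$ contains $\St(e)$, where $e=3+\kappa e_2+\kappa m_0$. An element $h$ of the intersection fixes the vertices of $L(p)$ and is trivial outside their subtrees. By (a) it equals $\delta_p(h_p)$, which proves (b).
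\end{proof}

Both properties extend to all descendants $pw$ of $p$. Indeed, take $L(pw)$ to consist of the vertices $qw^{y_{p,q}}$, with conjugators $(y_{p,q})_w$. Then $\delta_{pw}(t)=\delta_p(w\ast t)$.

Write $p\approx q$ if there is $y\in\Gamma$ such that $h_q=h_p^{\,y}$ on some subgroup of finite index in $H$ that fixes $p$ and $q$. This is an $H$-invariant equivalence relation on the vertices.

\begin{lemma}\label{le:class}
If $p$ is full and $|p|\ge m$, then $L(p)$ is the $\approx$-class of $p$.
\end{lemma}

\begin{proof}
One inclusion is Proposition \ref{pr:blocks}(a). Conversely, let $q\approx p$. Then $\delta_p(t)_q=t^y$ for all $t$ in some subgroup of finite index in $\St(e)$. Such a subgroup has nontrivial elements supported below any given vertex. If $q$ is incomparable with all of $L(p)$, or lies strictly below a member of $L(p)$, we can choose $t\ne1$ with $\delta_p(t)_q=1$. If $qs\in L(p)$ with $s$ nonempty, we can choose $t\ne1$ with $(t^y)_s=1$, and then $\delta_p(t)_{qs}=1$. Both conclusions are impossible.
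\end{proof}

Let $W_r=\Gamma\wr S_r=\Gamma^r\rtimes S_r$. The following qualitative consequence is a variant of the main theorem of \cite{FGLN}.

\begin{proposition}\label{pr:embed}
Every finitely generated $H\le\Gamma$ is isomorphic to a subgroup of $W_r\times F$ containing $\St(e)^r$, for some $r\ge0$, $e\ge3$, and finite group $F$.
\end{proposition}

\begin{proof}
For a full vertex $p$ with $|p|\ge m$ let $\mu(p)$ be the least level of a vertex in $L(p)$. Then $\mu(p)\le|p|$ and $\mu(pw)=\mu(p)+|w|$. So the set $Z=\{p\mid\mu(p)=m\}$ is finite, and meets exactly once every ray that passes through a full vertex. By Lemma \ref{le:class}, it is a disjoint union of sets $L(p_1),\ldots,L(p_r)$ that are permuted by $H$. Put
$$
B=\delta_{p_1}(\St(e))\times\cdots\times\delta_{p_r}(\St(e))\cong\St(e)^r.
$$
For large $M$, an element of $H\cap\St(M)$ has trivial sections at the thin vertices of level $m$, and has sections in $\St(e)$ on $Z$. By Proposition \ref{pr:blocks}(a) it lies in $B$. So $B$ has finite index in $H$.

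Let $h\in H$ map $q\in L(p_i)$ to $p_j$. Then $\delta_{p_i}(t)^h$ is supported below $L(p_j)$, so by the same property it equals $\delta_{p_j}(t^z)$ with $z=y_{p_i,q}h_q$. Thus $B$ is normal, and $h$ acts on it as an element of $W_r$. That element is unique by Lemma \ref{le:basic}(c). We get a homomorphism $H\to W_r$ that maps $B$ isomorphically onto $\St(e)^r$. Together with $H\to F=H/B$ it gives the embedding.
\end{proof}

\section{Conjugacy problem in subgroups of $\Gamma$}
\label{se:linear}

Fix $e\ge3$ and put $D=\St(e)$. We shall give each conjugacy class of $\Gamma$ a representative and a \emph{code}, which is a string over a finite alphabet. Distinct classes will have distinct codes. Codes are compared in the shortlex order, with $1<a<b<c<d$. If $g^\ast$ is the representative of the class of $g$, put
$$
R(g)=\{xD\mid x\in\Gamma,\ g^x=g^\ast\}.
$$
These sets play the role of the $Q$-sets of \cite{LMU,MSU}. The codes follow the classical encoding of unordered rooted trees \cite{AHU}.

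\subsection{Representatives in wreath products}

Let $g=(g_1,\ldots,g_r)\pi\in W_r$. For a cycle of $\pi$ of length $l$ with least element $i$, the \emph{cycle product} is the $i$-th coordinate of $g^l$. The cycle lengths, paired with the conjugacy classes of the cycle products, form a multiset that is invariant under conjugation.

\begin{lemma}\label{le:wreath}
Fix a group $G$ with $D^r\le G\le W_r\times F$, where $F$ is finite. Suppose that some classes of $\Gamma$ have been given codes and representatives. Then distinct codes and representatives can be given to all classes of $G$ whose cycle products lie in those classes, in such a way that:
\begin{itemize}
\item the code of $g$ consists of the codes of its cycle products and $O(1)$ further symbols;
\item this code and the set $\{xD^r\mid x\in G,\ g^x=g^\ast\}$ can be computed from $gD^r$ and the codes and $R$-sets of the cycle products, in time linear in the length of the codes.
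\end{itemize}
\end{lemma}

\begin{proof}
Sort the pairs (length of a cycle, code of its product $\gamma$). Let $g^\circ\in W_r$ be the element whose cycles occupy consecutive intervals in this order, with $\gamma^\ast$ in the first position of each cycle and $1$ in the others. In the factor $F$ take a fixed representative of the class, and append its name to the sorted list. Conjugators in $F$ are read from a table, so we leave $F$ out of the notation.

An element $y=(y_1,\ldots,y_r)\tau$ conjugates $g$ to $g^\circ$ if and only if $\pi^\tau$ is the permutation of $g^\circ$ and
\begin{equation}\label{eq:wreath}
g_i\,y_{i^\pi}=y_i\,g^\circ_{i^\tau}\qquad\text{for all }i.
\end{equation}
Fix $\tau$ and a cycle with least element $i$ and product $\gamma$. Along this cycle, \eqref{eq:wreath} expresses the other coordinates of $y$ through $y_i$ and leaves one condition: $\gamma^{y_i}$ must be the representative placed in the image cycle. This is solvable exactly when the two codes agree, and then $y_iD$ ranges over $R(\gamma)$. Also $\gamma^\ast D$ is determined by $\gamma D$ and $R(\gamma)$. Hence conjugators $y$ exist, and their cosets modulo $D^r$ are obtained from a finite table once the codes have been compared.

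Fix a right transversal $t_1=1,t_2,\ldots$ of $G$ in $W_r\times F$. Let $j$ be least such that $Gt_j$ contains a conjugator from $g$ to $g^\circ$. Both $g^\circ$ and $j$ depend only on the $G$-class of $g$, and $g^\ast=t_jg^\circ t_j^{-1}$ belongs to that class. As its code take the sorted list followed by $j$, enclosed in brackets. The conjugators from $g$ to $g^\ast$ in $G$ are the elements $yt_j^{-1}$ with $y\in Gt_j$ as above. Since $D^r\le G$, the number $j$ and the cosets of these conjugators are again read from a finite table.
\end{proof}

\subsection{The algorithm}

The group $\Gamma$ is itself a subgroup of $W_2$, and $D^2\le D\le\Gamma$ by (G2). The cycle products of $w$ are $w_0,w_1$ if $w$ is even, and $w_0w_1$ if $w$ is odd. Start with a reduced word $w$, pass repeatedly to reduced words for the cycle products, and stop at words of length at most $1$. This produces the \emph{splitting tree} $T(w)$ of \cite{MSU}. By \cite[Lemma 3.3]{MSU} its labels have total length at most $800|w|$. In particular, it has $O(|w|+1)$ vertices.

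Give the class of each $s\in\CN$ the one-letter code $s$ and the representative $s$. Give codes and representatives to the remaining classes recursively, by Lemma \ref{le:wreath} with $G=\Gamma$. Every class is reached because splitting trees are finite.

\begin{proposition}\label{pr:code}
The code of a word $w$ over $a,b,c,d$ and the set $R(w)$ can be computed in time $O(|w|+1)$.
\end{proposition}

\begin{proof}
Lemma \ref{le:wreath} also applies to the five classes of elements $s\in\CN$. By our choice of order, $s^\circ=s$ and $j=1$. So for these classes the lemma returns the correct representative and one of five fixed strings.

Reduce $w$ and process $T(w)$ from the leaves to the root. At a leaf use a table. At any other vertex apply Lemma \ref{le:wreath}, project the resulting cosets to $\Gamma/D$, and replace the code by a single letter if it is one of the five strings. At a vertex labelled $w'$ the code has length $O(|w'|+1)$, because $T(w')$ has that many vertices. So the work at this vertex is $O(|w'|+1)$. Summing over $T(w)$ gives the bound.
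\end{proof}

\begin{theorem}\label{th:linear}
Let $H$ be a finitely generated subgroup of $\Gamma$. There is a linear time algorithm that assigns a string to each word in the generators of $H$, so that two words receive the same string if and only if they are conjugate in $H$. Consequently, $\CPP(H)$ is solvable in linear time.
\end{theorem}

\begin{proof}
Fix an embedding from Proposition \ref{pr:embed}, and use its $e$ to define $D$. Given a word $w$, one pass over it yields its coset modulo $D^r$ and words of length $O(|w|)$ for its cycle products. Apply Proposition \ref{pr:code} to these words, and then Lemma \ref{le:wreath} with $G=H$. For a list of words, insert the codes into a trie and check whether one of them repeats.
\end{proof}

\section{Conjugacy of tuples and subgroups}
\label{se:tuples}

In this section $C$ denotes a sufficiently large absolute constant, which may increase from one theorem to the next.

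\subsection{Tuples}

\begin{lemma}\label{le:centralizer}
Let $E\subseteq\CN$ be a subgroup. If $x\in\Gamma$ commutes with $E$ modulo level $6$, then $x\in C_\Gamma(E)K$.
\end{lemma}

\begin{proof}
Suppose first that $x$ commutes with $a$ modulo level $4$. Multiplying by $a$, we may assume that $x$ is even. Then $x_0\equiv_3x_1$, so $(x_0,x_0)$ lies in $Kx$ and commutes with $a$.

If $x$ commutes with one of $b,c,d$ modulo level $4$, then $x$ is even by \eqref{eq:sep}. Consider the homomorphism $\phi(x)=\epsilon_1(x_0)+\epsilon_0(x_1)$ on $\St(1)$. It vanishes on $V$ and on $abab=(ca,ac)$. As $a$ inverts $abab$, the group $K$ is the normal closure of $abab$ in $\St(1)$, so $\phi$ vanishes on $K$. Now $VK$ has index $2$ in $\St(1)$, and $\phi(ada)=1$. Hence $\ker\phi=VK$.

Since $ada=(b,1)$ commutes with $d$, we get $C_\Gamma(d)K=\St(1)$. This settles $E=\langle d\rangle$, already modulo level $4$. For $c=(a,d)$ modulo level $5$, and then for $b=(a,c)$ modulo level $6$, apply the previous cases to $x_0,x_1$ and use Lemma \ref{le:length}(b). Finally, let $E=V$. Then $x_1$ is even and $x_{00}\equiv_1x_{01}$. So $\phi(x)=0$ and $x\in VK$.
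\end{proof}

\begin{theorem}\label{th:tuples}
Let $u,v$ be tuples in $\Gamma$ of size at most $n$. If $u^x\equiv_Mv$ for some $x\in\Gamma$ and $M\ge C\log n$, then $u^y=v$ for some $y\in\Gamma$ of length $n^{O(1)}$.
\end{theorem}

\begin{proof}
Regard $u,v$ as homomorphisms from a free group $\Phi$ to $\Gamma$. Take $m$ from Proposition \ref{pr:sections}, and choose a vertex $p$ in each orbit of $u(\Phi)$ on level $m$. The stabilizer $S\le\Phi$ of $p$ under $u$ is also the stabilizer of $p^x$ under $v$. The homomorphisms $\rho(f)=u(f)_p$ and $\rho'(f)=v(f)_{p^x}$ on $S$ satisfy $\rho^{x_p}\equiv_{M-m}\rho'$. We claim that $\rho^{y_p}=\rho'$ for some short $y_p\in Kx_p$.

If $p$ is full, Proposition \ref{pr:rigid} gives a short $y_p\equiv_{M-m-1}x_p$. Then $\rho^{y_p}$ and $\rho'$ take short, congruent values on Schreier generators of $S$, so they are equal. If $p$ is thin, then $\rho'(S)\ne\Gamma$, so $\rho'$ also takes values in $\CN$. By \eqref{eq:sep}, $\rho'=\rho$. Lemma \ref{le:centralizer} now gives $y_p$, and we can take it from a fixed finite set.

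For the other vertices $q=p^{u(f)}$ of the orbit put
$$
y_q=u(f)_p^{-1}\,y_p\,v(f)_{p^x}.
$$
By the claim, this does not depend on $f$. Taking $|f|<2^m$ shows that $y_q$ is short. The sections of $x$ satisfy the same relation modulo $\St(3)$, so $y_q\in Kx_q$. By Lemma \ref{le:length}(b) there is a short $y\in\Gamma$ with $y\equiv_mx$ and with these sections. By construction, $u(f)y$ and $yv(f)$ have the same action and the same sections on level $m$ for all $f$.
\end{proof}

\subsection{Subgroups}

\begin{theorem}\label{th:member}
Let $H\le\Gamma$ be generated by a tuple of size at most $n$, and let $|g|\le n$. If $g\in H\St(M)$ for some $M\ge C\log n$, then $g\in H$.
\end{theorem}

\begin{proof}
Use the notation of Proposition \ref{pr:blocks}. Call $z\in\St(2e)$ \emph{admissible} if $z_p=1$ for all thin $p$ of level $m$, and $z_q=z_p^{\,y_{p,q}}$ for all full $p$ of level $m$ and $q\in L(p)$. The admissible elements form a group containing $H\cap\St(2e)$.

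In fact the two groups are equal. If $z$ is admissible and $p$ is full, then $\delta_p(z_p)\in H$ agrees with $z$ below $L(p)$ and is trivial elsewhere. Dividing $z$ by it gives an admissible element that is trivial below $L(p)$ and unchanged elsewhere. Doing this for each full $p$ in turn reduces $z$ to $1$.

Let $h\in H$ with $h\equiv_Mg$. It remains to show that $gh^{-1}$ is admissible. Given a full $p$ and $q\in L(p)$, choose a short $f\in H$ that moves $p$ and $q$ as $h$ does. Then $hf^{-1}$ satisfies the relation between the sections at $p$ and $q$. The short element $gf^{-1}$ satisfies it modulo level $M-e$, and hence exactly. Therefore so does $gh^{-1}=(gf^{-1})(hf^{-1})^{-1}$. For a thin $p$ choose $f$ similarly. The short element $(gf^{-1})_p$ is congruent to $(hf^{-1})_p\in\CN$, so they are equal and $(gh^{-1})_p=1$.
\end{proof}

\begin{theorem}\label{th:subgroups}
Let $H,J\le\Gamma$ be generated by tuples of size at most $n$. If $H^x\St(M)=J\St(M)$ for some $x\in\Gamma$ and $M\ge C\log n$, then $H^y=J$ for some $y\in\Gamma$ of length $n^{O(1)}$.
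\end{theorem}

\begin{proof}
Apply Proposition \ref{pr:blocks} to $H$, and put $M'=M-2e-1$. We modify $x$ at each full vertex $p$ of level $m$ in turn. By Lemma \ref{le:length}(c), choose a short $s\equiv_ex_p$, and replace $x$ by $\delta_p(sx_p^{-1})x$. This preserves $H^x$, changes $x$ only below $L(p)$, and makes $x_p=s$.

Let $q\in L(p)$, and let $S$ be the stabilizer of $p^x$ and $q^x$ in $J$. Modulo $\St(M)$ it is the conjugate by $x$ of the stabilizer of $p$ and $q$ in $H$. By Proposition \ref{pr:blocks}(a) and (G3), we have $S_{p^x}=\Gamma$ and
$$
h_{q^x}\equiv_{M-e}(h_{p^x})^z\quad\text{for }h\in S,\qquad\text{where }z=s^{-1}y_{p,q}\,x_q.
$$
Since $S$ is short, Proposition \ref{pr:rigid} shows that $z$, and hence $x_q$, agrees with a short element modulo level $M-e-1$. So after this step every section of $x$ on level $e$ below $L(p)$ agrees with a short element modulo level $M'$. The length bound does not depend on the earlier steps, and the other sections on level $e$ are unchanged. At the end, therefore, this holds at every full vertex of level $e$.

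Let $u$ be the generating tuple of $H$, let $g$ be an entry of $u$, and let $|o|=e$. We claim that the section $(g^x)_{o^x}=x_o^{-1}g_ox_{o^g}$ agrees with a short element modulo level $M'$. If $o$ is full for $H$, then so is $o^g$, and the claim is clear. If $o$ is thin for $H$, then $o^x$ is not full for $J$, so it is thin for $J$. Choose $h\in J$ with $h\equiv_Mg^x$, and a short $f\in J$ that moves $o^x$ as $h$ does. Then $h_{o^x}\in\CN f_{o^x}$ is short, as claimed.

By Lemma \ref{le:length}(b), there is a tuple $v$ of short elements with $u^x\equiv_{M'}v$. Then $\langle v\rangle\St(M')=J\St(M')$. For large $C$, Theorem \ref{th:member}, applied to the generators of both groups, gives $\langle v\rangle=J$. Theorem \ref{th:tuples} gives a short $y$ with $u^y=v$.
\end{proof}

The element $\sigma^m(abab)$ is nontrivial, lies in $\St(m)$, and has length at most $2^{m+2}$. Comparing it with $1$ shows that $\log n$ cannot be replaced by $o(\log n)$ in any of the last three theorems.

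\begin{theorem}\label{th:poly}
The problems $\SCP(\Gamma)$, $\SubCP(\Gamma)$, and $\MP(\Gamma)$ are solvable in polynomial time.
\end{theorem}

\begin{proof}
By Theorems \ref{th:tuples}--\ref{th:subgroups}, we may work in the group $G$ that $\Gamma$ induces on level $\lceil C\log n\rceil$. It is a permutation $2$-group of degree $n^{O(1)}$. Membership in permutation groups is decidable in polynomial time \cite{FHL}. In a solvable permutation group, generators for the centralizer and the normalizer of a given subgroup can be found in polynomial time, see \cite{LM}.

Let $G\wr S_2$ act on two copies of the level. Tuples $u,v$ are conjugate in $G$ exactly when the centralizer of all pairs $(u_i,v_i)$ has a generator that exchanges the two copies. Likewise, $H$ and $J$ are conjugate in $G$ exactly when the normalizer of $H\times J$ has such a generator. In both cases its first coordinate is a conjugator in $G$.
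\end{proof}

\section{Conjugacy search problems}
\label{se:search}

A \emph{straight-line program} is a sequence of definitions, each introducing a generator, the inverse of an earlier term, or the product of two earlier terms. It represents the value of its last term.

\begin{theorem}\label{th:slp}
Let $H$ be a finitely generated subgroup of $\Gamma$. Given two words that are conjugate in $H$, one can compute in linear time a straight-line program over the generators of $H$ for a conjugator.
\end{theorem}

\begin{proof}
It suffices to conjugate a word $w$ to its representative. First let $w$ be a word over $a,b,c,d$, and prescribe a coset in $R(w)$ for the conjugator. Run the algorithm of Proposition \ref{pr:code}. Then descend $T(w)$, and use the tables of Lemma \ref{le:wreath} to choose, at each vertex, a permutation $\tau$ and cosets for the children that produce the coset prescribed there. At the leaves take conjugators from a fixed finite list.

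Consider a vertex at depth $j$ with label $g$ and conjugator $x$. If a child has label $\gamma$ and conjugator $z$, then $\gamma^\ast=\gamma^z$. So by \eqref{eq:wreath}, the sections $x_0,x_1$ are words of length $O(|g|+1)$ in the generators and the conjugators of the children. The coset $xD^2$ is known. Hence $x=(k,k')f$, where $f$ belongs to a fixed transversal of $D^2$ in $\Gamma$, and $k,k'\in D\le K$ are words of the same kind. By (G5), $x=a\sigma(k)a\,\sigma(k')f$, and so
$$
\sigma^j(x)=\sigma^j(a)\,\sigma^{j+1}(k)\,\sigma^j(a)\,\sigma^{j+1}(k')\,\sigma^j(f).
$$
Introduce terms for $\sigma^j(a),\ldots,\sigma^j(d)$, at a cost of $O(1)$ definitions for each depth. The formula then defines $\sigma^j(x)$ from the corresponding terms of the children by $O(|g|+1)$ definitions. The total is $O(|w|+1)$, and the term at the root is the required conjugator.

For general $H$, apply this to the cycle products of $w$ and combine the results by \eqref{eq:wreath}. We get a program over generators of $W_r\times F$ whose value lies in the finite index subgroup $H$. Now use Reidemeister--Schreier rewriting. Replace each term $X$ by the terms $tX(\overline{tX})^{-1}$, where $t$ runs over a fixed right transversal of $H$ containing $1$ and the bar denotes the coset representative. These terms obey product and inverse rules of the same form, and for generators they are fixed elements of $H$. The size grows by a constant factor.
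\end{proof}

\begin{theorem}\label{th:search}
Given two conjugate tuples, or two conjugate finitely generated subgroups of $\Gamma$, one can compute a conjugating word in polynomial time.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{th:poly} gives a conjugator modulo level $M=\lceil C\log n\rceil$, and Lemma \ref{le:length}(c) turns it into a word $x$ of polynomial length. We follow the proofs of Theorems \ref{th:tuples} and \ref{th:subgroups}. Two steps need comment.

First, we must recover an element of length at most $2^j=n^{O(1)}$ from its action on level $j+3$. Its sections on level $j$ lie in $\CN$ and are identified by \eqref{eq:sep}. Lemma \ref{le:length}(b) then gives a word for it. This makes the proof for tuples effective.

Second, for subgroups we need the sets $L(p)$ and the elements $y_{p,q}$. For each $q$ of level at most $e$, take Schreier generators of the stabilizer of $p$ and $q$ in $H$, and apply the algorithm for tuples to their sections at $p$ and at $q$. By Proposition \ref{pr:blocks}(a) and Lemma \ref{le:class}, a conjugator exists exactly when $q\in L(p)$. It equals $y_{p,q}$, because $\Gamma$ has trivial center. The successive modifications of $x$ are carried out on its permutation of level $M$, so they take polynomial time as well.
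\end{proof}

\end{document}
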